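\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\MC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\lb}{\boldsymbol{\ell}}
\newcommand{\mb}{\mathbf{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{The linear strand of determinantal facet ideals by comparison of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be generated by some of the maximal minors of a generic matrix. Herzog, Kiani and Saeedi Madani proved that the linear strand of $J$ is the generalized Eagon-Northcott complex of the associated clique complex. We give a short and self-contained proof over any field, which does not use the acyclicity of the Eagon-Northcott complex. It also applies to ideals generated by linear combinations of maximal minors. Finally, we shorten the classification of the ideals $J$ with linear resolution.
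\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the ideal $J_C$ generated by those maximal minors of a generic $(m\times n)$-matrix whose column sets belong to a given family $C$. For $m=2$ these are the binomial edge ideals of \cite{HHHKR} and \cite{O}. For general $m$ they were introduced in \cite{EHHM} under the name of determinantal facet ideals. If $C$ contains all $m$-subsets of $[n]$, then $J_C$ is resolved by the Eagon-Northcott complex \cite{EN}. The Betti tables for some further families are computed in \cite{V1}.

For arbitrary $C$, Herzog, Kiani and Saeedi Madani \cite[Theorem~4.1]{HKS} identified the linear strand of $J_C$ with the part of the Eagon-Northcott complex which is indexed by the cliques of $C$. This settled a conjecture from \cite{KS}. Their proof has three stages: a homological characterization of linear strands, a study of the multigraded homology of the complex attached to a simplicial complex, and a separate computation of the linear first syzygies of $J_C$. The last two stages depend on the theorem of Eagon and Northcott. Almousa and VandeBogert \cite{AV} adapted this scheme to initial ideals. VandeBogert \cite[Section~3]{V2} used iterated trimming complexes to obtain the linear strand of a subideal from the resolution of a larger ideal, which for $J_C$ would again be the Eagon-Northcott resolution.

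We replace the three stages by one elementary lemma. No multigrading, homology computation or previously known resolution is needed. We regard a chain as an array which is alternating in its column indices and symmetric in its row indices. The coefficients of a linear cycle then form an array with one more index of each kind. The cycle condition allows us to interchange the new indices with old ones, and this forces the larger array to be a chain again. It is the required preimage of the cycle.

Two ingredients are borrowed. Building the linear strand by repeatedly taking linear syzygies is standard, see \cite[Chapter~7]{Ei} and the proof of \cite[Theorem~1.1]{HKS}. Combining symmetries in overlapping sets of indices is the device behind the classical braid lemma of differential geometry.

In Section~\ref{complex} we write the complex of \cite{HKS} in terms of arrays. The description of the linear strand is proved in Section~\ref{strand}, see Theorem~\ref{main}, and is extended in Corollary~\ref{subspace} to linear combinations of maximal minors. In Section~\ref{resolution}, which is not needed for these results, we give a short proof of the classification in \cite[Theorem~5.1]{HKS} of the ideals $J_C$ with linear resolution.

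\section{The generalized Eagon-Northcott complex in coordinates}\label{complex}

Let $K$ be a field, let $1\leq m\leq n$, and let $S$ be the standard graded polynomial ring over $K$ in the entries of an $(m\times n)$-matrix $X=(x_{\ell j})$ of indeterminates. We write $\nn$ for its graded maximal ideal and $\varphi$ for the map $S^n\to S^m$ given by $X$.

Fix an \emph{$m$-uniform clutter} $C$, that is, a nonempty set of $m$-subsets of $[n]$, which are called \emph{circuits}. The ideal $J_C$ is generated by the minors $\mb_\tau$ of $X$ with column sets $\tau\in C$. A subset of $[n]$ is a \emph{clique} if all its $m$-subsets are circuits. The cliques form a simplicial complex $\Delta(C)$.

Following \cite{HKS}, the \emph{generalized Eagon-Northcott complex} $\MC=\MC(\Delta(C);\varphi)$ is defined as follows. The module $\MC_i$ is free on elements $\bb(\sigma;\ab)$ of degree $m+i$, where $\sigma=\{j_1<\cdots<j_{m+i}\}$ is a clique and $\ab\in\ZZ^m_{\geq 0}$ has coordinate sum $i$. For $i>0$,
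\begin{equation}\label{basis}
\partial_i\bb(\sigma;\ab)=\sum_{k=1}^{m+i}\ \sum_{\ell\,:\,a_\ell>0}(-1)^{k+1}x_{\ell j_k}\,\bb(\sigma\setminus\{j_k\};\ab-\eb_\ell),
\end{equation}
where $\eb_\ell$ is the $\ell$-th unit vector. The augmentation $\partial_0\colon\MC_0\to J_C$ sends $\bb(\tau;\mathbf{0})$ to $\mb_\tau$.

By an \emph{array of type $i$} we mean a function $w\colon[n]^{m+i}\times[m]^i\to S$. Its first $m+i$ arguments are the \emph{column indices} and the others are the \emph{row indices}. A function is \emph{alternating} in a set of arguments if it changes sign when two of them are interchanged and vanishes when two of them are equal. We identify $\MC_i$ with the module of arrays $w$ of type $i$ such that
\begin{enumerate}
\item[(A1)] $w$ is alternating in the column indices;
\item[(A2)] $w$ is symmetric in the row indices;
\item[(A3)] $w$ vanishes unless the column indices form a clique.
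\end{enumerate}
Namely, for $j_1<\cdots<j_{m+i}$ the value $w(j_1,\ldots,j_{m+i};\ell_1,\ldots,\ell_i)$ is the coefficient of $\bb(\{j_1,\ldots,j_{m+i}\};\eb_{\ell_1}+\cdots+\eb_{\ell_i})$. The sign in \eqref{basis} is the one which arises from moving $j_k$ to the front. Hence \eqref{basis} and the Leibniz formula for determinants give
\begin{align}
(\partial_i w)(\jb;\lb)&=\sum_{j,\ell}x_{\ell j}\,w(j,\jb;\ell,\lb)\qquad (i>0),\label{di}\\
\partial_0 w&=\sum_{j_1,\ldots,j_m}x_{1j_1}\cdots x_{mj_m}\,w(j_1,\ldots,j_m).\label{d0}
\end{align}
Here $\jb$ and $\lb$ denote tuples of column and row indices.

We use \eqref{di} and \eqref{d0} to define $\partial_i$ on all arrays of type $i$. For an array $u$ of type $i+1$ we then have, for $i=0$ and for $i>0$ respectively,
\begin{align}
\partial_0\partial_1u&=\sum_{\ell}\ \sum_{j_0,\ldots,j_m}x_{\ell j_0}x_{1j_1}\cdots x_{mj_m}\,u(j_0,\ldots,j_m;\ell),\label{dd0}\\
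(\partial_i\partial_{i+1}u)(\jb;\lb)&=\sum_{j_0,j_1,\ell_0,\ell_1}x_{\ell_0j_0}x_{\ell_1j_1}\,u(j_0,j_1,\jb;\ell_0,\ell_1,\lb).\label{ddi}
\end{align}
If $u\in\MC_{i+1}$, the nonzero terms cancel in pairs: interchange $j_0$ with $j_\ell$ in \eqref{dd0}, and $(j_0,\ell_0)$ with $(j_1,\ell_1)$ in \eqref{ddi}. So $\partial_i\partial_{i+1}=0$ on $\MC_{i+1}$ for all $i\geq 0$.

\section{The linear strand of $J_C$}\label{strand}

Let $(\FF,d)$ be the minimal graded free resolution of $J_C$, with augmentation $d_0\colon F_0\to J_C$. Minimality means that $\Ker d_i\subseteq\nn F_i$ for all $i\geq 0$, so $F_i$ is zero in degrees below $m+i$. The submodules $F_i^{\lin}=S\cdot(F_i)_{m+i}$ are free and form the \emph{linear strand} $\FF^{\lin}$.

\begin{Theorem}[{\cite[Theorem~4.1]{HKS}}]\label{main}
For every $m$-uniform clutter $C$ there is an isomorphism of graded complexes $\FF^{\lin}\cong\MC(\Delta(C);\varphi)$.
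\end{Theorem}

We shall use the following observation.

\smallskip
\noindent $(\ast)$ \emph{A function which is alternating in each of two overlapping sets of arguments is alternating in their union. The same holds for symmetric functions.}
\smallskip

\noindent Indeed, the transpositions within the two sets generate all permutations of the union. This gives the rule for interchanging arguments. In the alternating case, two equal arguments can then be permuted into one of the two sets, so the function vanishes there.

\begin{Lemma}\label{key}
For all $i\geq 0$, the map $\partial_{i+1}\colon(\MC_{i+1})_{m+i+1}\to(\Ker\partial_i)_{m+i+1}$ is bijective.
\end{Lemma}

\begin{proof}
Put $r=m+i$ and let $z\in(\Ker\partial_i)_{r+1}$. The values of $z$ are linear forms. By \eqref{di}, there is exactly one $K$-valued array $u$ of type $i+1$ with $\partial_{i+1}u=z$, namely
\[
u(j_0,\ldots,j_r;\ell_0,\ldots,\ell_i)=\text{the coefficient of $x_{\ell_0j_0}$ in $z(j_1,\ldots,j_r;\ell_1,\ldots,\ell_i)$.}
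\]
Since $(\MC_{i+1})_{r+1}$ consists of the $K$-valued arrays satisfying (A1)--(A3), it remains to check these conditions for $u$. We know that $u$ is alternating in $j_1,\ldots,j_r$, that it is symmetric in $\ell_1,\ldots,\ell_i$, and that $\partial_i\partial_{i+1}u=0$.

Suppose that $i=0$. A monomial in \eqref{dd0} determines the row $\ell$ which occurs twice, the indices $j_p$ for $p\neq 0,\ell$, and the unordered pair $j_0,j_\ell$. Thus the vanishing of \eqref{dd0} says that $u(j_0,\ldots,j_m;\ell)$ is alternating in $j_0,j_\ell$, for each $\ell$. Now (A1) follows from $(\ast)$, and (A2) is vacuous.

Suppose that $i>0$, so that $r\geq 2$. Comparing coefficients in \eqref{ddi} gives
\begin{equation}\label{swap}
u(j_0,j_1,j_2,\ldots,j_r;\ell_0,\ell_1,\lb)=-u(j_1,j_0,j_2,\ldots,j_r;\ell_1,\ell_0,\lb),
\end{equation}
where both sides are zero if $(j_0,\ell_0)=(j_1,\ell_1)$. The left side is alternating in $j_1,j_2,\ldots,j_r$ and the right side is alternating in $j_0,j_2,\ldots,j_r$. Both lists contain $j_2$, so (A1) follows from $(\ast)$. In view of (A1), equation \eqref{swap} says that $u$ is symmetric in $\ell_0,\ell_1$, and $(\ast)$ yields (A2).

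Finally, let $i\geq 0$ and suppose that $u(j_0,\ldots,j_r;\ell_0,\ldots,\ell_i)\neq 0$. By (A1) the set $\sigma=\{j_0,\ldots,j_r\}$ has $r+1>m$ elements, and the value stays nonzero when any $j_k$ is moved to the front. Hence $z$ has a nonzero value with column set $\sigma\setminus\{j_k\}$, and this set is a clique. Every $m$-subset of $\sigma$ omits some $j_k$, so $\sigma$ is a clique. This is (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Distinct maximal minors have no monomial in common, so they are linearly independent. We may therefore identify $(F_0,d_0)$ with $(\MC_0,\partial_0)$. Assume that $\FF^{\lin}$ has been identified with $\MC$ in homological degrees $\leq i$, and put $t=m+i+1$. Since
\[
(\Ker d_i)_t\subseteq(\nn F_i)_t=(F_i^{\lin})_t=(\MC_i)_t,
\]
we have $(\Ker d_i)_t=(\Ker\partial_i)_t$. The map $d_{i+1}$ sends $(F_{i+1})_t$ onto this space by exactness, and it does so injectively because $(\nn F_{i+1})_t=0$. By Lemma~\ref{key}, $\partial_{i+1}$ sends $(\MC_{i+1})_t$ bijectively onto the same space. The resulting isomorphism $(F_{i+1})_t\cong(\MC_{i+1})_t$ extends $S$-linearly to an isomorphism $F_{i+1}^{\lin}\cong\MC_{i+1}$ which carries $d_{i+1}$ to $\partial_{i+1}$. The theorem follows by induction.
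\end{proof}

Counting the basis elements of $\MC_i$ recovers the formula of \cite{HKS} for the Betti numbers.

\begin{Corollary}
Let $f_{m+i-1}(\Delta(C))$ be the number of cliques of $C$ with $m+i$ elements. Then, for all $i\geq 0$,
\[
\beta_{i,i+m}(J_C)=\binom{m+i-1}{m-1}f_{m+i-1}(\Delta(C)).
\]
\end{Corollary}

In the proof of Lemma~\ref{key}, cliques appear only in the last paragraph, and this allows a generalization. Let $U$ be a nonzero vector space of alternating functions $[n]^m\to K$, and let $J_U$ be the ideal generated by $\partial_0(U)$. Every nonzero ideal generated by $K$-linear combinations of maximal minors has this form. Let $U^{(i)}$ be the space of alternating functions $w\colon[n]^{m+i}\to K$ with $w(j_1,\ldots,j_i,-)\in U$ for all $j_1,\ldots,j_i$. This is the alternating analogue of the prolongation of a space of forms, as studied in \cite{SS}. Let $V_i$ be the space of $K$-valued arrays $w$ of type $i$ satisfying (A1), (A2) and $w(-;\lb)\in U^{(i)}$ for all $\lb$.

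\begin{Corollary}\label{subspace}
The modules $S(-m-i)\otimes_KV_i$ with the maps \eqref{di} form the linear strand of $J_U$. In particular,
\[
\beta_{i,i+m}(J_U)=\binom{m+i-1}{m-1}\dim_KU^{(i)}.
\]
\end{Corollary}

\begin{proof}
By definition, a $K$-valued array $u$ of type $i+1$ satisfying (A1) and (A2) lies in $V_{i+1}$ if and only if $u(j,-;\ell,-)\in V_i$ for all $j$ and $\ell$, that is, if and only if $\partial_{i+1}u\in S\otimes_KV_i$. This shows that the given modules form a complex, and it replaces the last paragraph of the proof of Lemma~\ref{key}. Since $\partial_0$ is injective on $V_0=U$, the proof of Theorem~\ref{main} applies unchanged. Lastly, an element of $V_i$ amounts to the choice of an element of $U^{(i)}$ for each multiset of $i$ row indices.
\end{proof}

\section{Linearly presented determinantal facet ideals}\label{resolution}

The ideal $J_C$ has a \emph{linear resolution} if $\FF=\FF^{\lin}$, and it is \emph{linearly presented} if $F_1=F_1^{\lin}$. We call $C$ \emph{complete} if it is the set of all $m$-subsets of some $W\subseteq[n]$.

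\begin{Theorem}[{\cite[Theorem~5.1]{HKS}}]\label{linres}
For an $m$-uniform clutter $C$ the following are equivalent:
\begin{enumerate}
\item[(a)] the resolution of $J_C$ is linear;
\item[(b)] $J_C$ is linearly presented;
\item[(c)] $C$ is complete.
\end{enumerate}
\end{Theorem}

As in \cite{HKS}, we test condition (b) on the Koszul relation between two minors and then exchange vertices one at a time. A single exchange property suffices.

\begin{Lemma}\label{exchange}
If $J_C$ is linearly presented and $\sigma,\tau$ are distinct circuits, then $\tau\cup\{v\}$ is a clique for some $v\in\sigma\setminus\tau$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{main}, the relation $\mb_\sigma\bb(\tau;\mathbf{0})-\mb_\tau\bb(\sigma;\mathbf{0})$ belongs to $\partial_1(\MC_1)$. Looking at the coefficient of $\bb(\tau;\mathbf{0})$ in \eqref{basis}, we see that $\mb_\sigma$ lies in the ideal generated by the $x_{\ell v}$ for which $v\notin\tau$ and $\tau\cup\{v\}$ is a clique. Since $\mb_\sigma$ involves only the columns in $\sigma$, one such $v$ belongs to $\sigma$.
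\end{proof}

\begin{proof}[Proof of Theorem~\ref{linres}]
The implication (a)$\Rightarrow$(b) is trivial. The ideal of all maximal minors of a generic matrix has a linear resolution by \cite{EN}, and adjoining variables preserves this. This gives (c)$\Rightarrow$(a), and it is our only use of \cite{EN}.

(b)$\Rightarrow$(c): Let $W$ be a maximal clique with $|W|\geq m$, and suppose that some circuit $\sigma$ is not contained in $W$. Choose an $m$-set $\tau$ with $\sigma\cap W\subseteq\tau\subseteq W$. By Lemma~\ref{exchange}, $\tau\cup\{v\}$ is a clique for some $v\in\sigma\setminus\tau=\sigma\setminus W$.

Let $\rho,\rho'$ be $m$-subsets of $W$ with $|\rho\cap\rho'|=m-1$. If $\rho\cup\{v\}$ is a clique, then $(\rho\cap\rho')\cup\{v\}$ is a circuit whose only element outside $\rho'$ is $v$. So $\rho'\cup\{v\}$ is a clique, again by Lemma~\ref{exchange}. Every $m$-subset of $W$ can be reached from $\tau$ by such steps. Hence $W\cup\{v\}$ is a clique, contrary to the choice of $W$. Thus all circuits lie in the clique $W$, and $C$ is complete.
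\end{proof}

\end{document}
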